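\documentclass[10pt]{amsart}

\usepackage{amssymb}

\newcommand{\bF}{{\mathbb F}}
\newcommand{\bZ}{{\mathbb Z}}
\newcommand{\cO}{{\mathcal O}}
\newcommand{\cZ}{{\mathcal Z}}
\newcommand{\ul}{\underline}
\DeclareMathOperator{\Spec}{Spec}

\newtheorem{Th}{Theorem}
\newtheorem{lm}{Lemma}[section]
\theoremstyle{definition}
\newtheorem{rem}[lm]{Remark}
\numberwithin{equation}{section}

\begin{document}

\title[The center of a deformation over $\bZ/p^n\bZ$]{On the center of a deformation over $\bZ/p^n\bZ$: a short proof of the theorem of Stewart and Vologodsky}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Stewart and Vologodsky identified the center of a non-degenerate deformation over $\bZ/p^{n+1}\bZ$, in particular the center of a ring of PD differential operators, with a ring of Witt vectors. We give a short proof, for all primes, which reduces the compatibility with the ring operations to Witt vectors of length $2$. Over an imperfect base their map can have a kernel, and we compute it.
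\end{abstract}

\maketitle

\section{Introduction}
\subsection{}
Let $k$ be a perfect field of characteristic $p$ and let $X_n$ be smooth over $W_{n+1}(k)$, with special fiber $X_0$. Kaledin conjectured, and Stewart and Vologodsky proved in \cite{sv}, that the sheaf of PD differential operators on $X_n$ has center
\begin{equation}\label{kal}
Z(D_{X_n})\simeq W_{n+1}(S^{\cdot}T_{X_0}).
\end{equation}
They deduce this from a theorem about any flat $W_{n+1}(k)$-algebra $A_n$. Write $A_0=A_n/pA_n$. For odd $p$ the theorem says that
\[
\phi_n:W_{n+1}(Z(A_0))\to Z(A_n),\qquad (z_0,\dots,z_n)\mapsto\sum_{i=0}^n p^i\tilde z_i^{\,p^{n-i}},
\]
is a ring homomorphism, and that it is bijective when the bracket induced on $Z(A_0)$ by the commutator is non-degenerate. For $p=2$ the formula is modified using a primitive of the symplectic form. We reprove these statements in Theorems \ref{odd}, \ref{two} and \ref{diff}.

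\subsection{}
If the liftings $\tilde z_i$ commuted, $\phi_n$ would be a ghost component, hence a homomorphism. They do not, and most of the work in \cite{sv} goes into checking the Witt vector identities directly. This takes a family of addition polynomials, a criterion for a map out of $W_{n+1}$ to be a homomorphism, and the Campbell--Hausdorff formula. For $p=2$ the check is done again, within an induction that also involves bijectivity.

We use none of these. The point is that non-commutativity matters only modulo $p^2$, where a change of the product removes it. For $m\ge2$ the liftings of the values of $\phi_{m-1}$ already commute, and $\phi_m$ is obtained from $\phi_{m-1}$ by the ghost component of length $2$:
\[
\phi_m(w)=\widetilde{\phi_{m-1}(w)}^{\,p}+p\,\phi_{m-1}(\delta w).
\]
Here $\delta$ is the canonical $\delta$-structure on Witt vectors. The same commutativity gives the commutator formula needed for surjectivity. The parity of $p$ plays no role beyond $m=1$.

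\subsection{}
In the body of \cite{sv} the base $W_{n+1}(k)$ is replaced by an arbitrary commutative ring $R_n$ flat over $\bZ/p^{n+1}\bZ$, and the map
\[
W_{n+1}(Z(A_0))\otimes_{W_{n+1}(R_0)}R_n\to Z(A_n),\qquad R_0=R_n/pR_n,
\]
is asserted to be an isomorphism. In this generality the assertion needs a correction: injectivity fails for the Weyl algebra when $R_0=\bF_p[t]$ (Remark \ref{counter}). We work over an arbitrary $R_n$, prove surjectivity, and determine the kernel. The kernel vanishes whenever the Frobenius of $R_0$ is surjective, so the statements over a perfect field are unaffected. (All references to \cite{sv} are to the arXiv text; we have not compared it with the journal version.)

\subsection{}
The maps $\phi_n$ are those of \cite{sv}, where the formula for odd $p$ is attributed to Kaledin; the operation used for $p=2$ comes from Bezrukavnikov and Kaledin \cite{bk}. Our proof of surjectivity keeps the strategy of \cite[\S2.5]{sv}, which is to take commutators and apply the Cartier operator. Tikaradze \cite{t} used this strategy, and the $V$-filtration for injectivity, for a wider class of algebras over a perfect field of odd characteristic. He quotes the homomorphism property and the commutator formula from \cite{sv}. Lemma \ref{basic} below is a variant of Lemmas 2.1 and 3.4 of \cite{sv}. The $\delta$-structure is due to Joyal \cite{j}; for its description through $W_2$ see \cite[\S2]{bs}. The change of product is an analogue of Baer's device for nilpotent groups of class two \cite{b}. Relations similar to (\ref{rel}) occur in Wagner's relative $q$-Witt vectors \cite[\S2.5]{w}.

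\section{The main theorem. Odd characteristic}
\subsection{}\label{setup}
In this subsection $p$ is any prime. Fix $n>0$, a commutative ring $R_n$ flat over $\bZ/p^{n+1}\bZ$, and a flat associative $R_n$-algebra $A_n$. For $0\le m\le n$ let $R_m$ and $A_m$ be their reductions modulo $p^{m+1}$, and let $Z_m$ be the center of $A_m$. A bar denotes reduction modulo $p$ and a tilde denotes a lifting. By flatness, multiplication by $p^i$ is an isomorphism of bimodules $A_{m-i}\to p^iA_m$. Thus $p^iy\in A_m$ makes sense for $y\in A_{m-i}$, and $Z_m\cap p^iA_m=p^iZ_{m-i}$.

\begin{lm}\label{basic}
Let $m\ge1$ and let $a\in A_m$ be central modulo $p^m$.
\begin{enumerate}
\item The elements $a^p$ and $pa$ are central and depend only on $a \bmod p^m$.
\item $a$ commutes with every $b\in A_m$ such that $\bar b$ is a $p$-th power in $Z_0$.
\end{enumerate}
\end{lm}
\begin{proof}
For $u\in A_m$ the commutator $[a,u]$ lies in $p^mA_m$. This ideal has square zero, is killed by $p$, and commutes with every $c$ that is central modulo $p$, in particular with $a$. Hence $(a+p^mu)^p=a^p$, and
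\[
[a^p,u]=pa^{p-1}[a,u]=0,\quad [pa,u]=0,\quad [a,c^p+pu]=pc^{p-1}[a,c]+p[a,u]=0.\qedhere
\]
\end{proof}

For each $x\in Z_0$ choose a lifting $\tilde x\in A_n$. For $m<n$ define $D_x:A_m\to A_m$ by
\[
p\,D_x(a)=[\tilde x,\tilde a]\quad\text{in } A_{m+1}.
\]
This does not depend on $\tilde a$, because $\tilde x$ commutes with $p^{m+1}A_{m+1}$. The maps $D_x$ are $R_m$-linear derivations, compatible with reduction. Like all derivations they preserve the center, and they kill the image of $Z_{m+1}$ in $Z_m$. Taking $m=0$ we get an alternating $R_0$-bilinear biderivation of $Z_0$,
\[
\{x,y\}=D_x(y)=\tfrac1p[\tilde x,\tilde y]\bmod p,
\]
which is independent of all choices. The algebra $A_n$ is called \emph{non-degenerate} if $Z_0$ is smooth over $R_0$ and $dx\mapsto\{x,-\}$ is an isomorphism $\Omega^1_{Z_0/R_0}\to T_{Z_0/R_0}$.

\subsection{}
Let $p$ be odd. Using Lemma \ref{basic}(1), define $\chi_m:Z_0\to Z_m$ by $\chi_0(z)=z$, $\chi_1(z)=\tilde z^{\,p}$, and
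\begin{equation}\label{chi}
\chi_m(z)=\widetilde{\chi_{m-1}(z)}^{\,p}\qquad(m\ge2).
\end{equation}
So $\chi_m(z)=\tilde z^{\,p^m}$. Put
\begin{equation}\label{phi}
\phi_m:W_{m+1}(Z_0)\to Z_m,\qquad \phi_m(z_0,\dots,z_m)=\sum_{i=0}^m p^i\chi_{m-i}(z_i).
\end{equation}
We write $\ul z$ for the Teichm\"uller representative, and $F$, $V$ for Frobenius and Verschiebung. Then $\phi_m(\ul z+Vw)=\chi_m(z)+p\phi_{m-1}(w)$. We view $R_m$ as a $W_{m+1}(R_0)$-algebra through the ghost component $(\bar a_0,\dots,\bar a_m)\mapsto\sum p^ia_i^{p^{m-i}}$, with which $\phi_m$ is compatible.

\begin{Th}\label{odd}
Let $p$ be odd and $0\le m\le n$.
\begin{enumerate}
\item The map $\phi_m$ is a ring homomorphism.
\item If $A_n$ is non-degenerate, then
\[
\Phi_m:W_{m+1}(Z_0)\otimes_{W_{m+1}(R_0)}R_m\to Z_m,\qquad w\otimes a\mapsto a\,\phi_m(w),
\]
is surjective. Its kernel is the $R_m$-span $J_m$ of the elements
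\begin{equation}\label{rel}
V^i(\ul{\bar az})\otimes1-V^i(\ul z)\otimes a^{p^{m-i}},\qquad z\in Z_0,\ a\in R_m,\ 1\le i\le m.
\end{equation}
\item If moreover the Frobenius of $R_0$ is surjective, then $\Phi_m$ is an isomorphism.
\end{enumerate}
\end{Th}

For $R_n=W_{n+1}(k)$ with $k$ a perfect field, the map $W_{m+1}(k)\to R_m$ is the automorphism $F^m$. In that case (3) says that $\phi_m$ itself is an isomorphism.

We first establish two facts about $\chi_1$:
\begin{itemize}
\item[(A)] $\phi_1$ is a ring homomorphism;
\item[(B)] if $n\ge2$, then $D_x\chi_1(z)=pz^{p-1}\{x,z\}$ in $A_1$ for all $x,z\in Z_0$.
\end{itemize}
The rest of the proof, \S\S\ref{hom}--\ref{ker}, is valid for every prime $p$ and every map $\chi_1:Z_0\to Z_1$ that satisfies (A) and (B), is congruent to $z\mapsto z^p$ modulo $p$, and sends $\bar a$ to $a^p$ for $a\in R_1$.

\subsection{}\label{first}
We shall use the following observation twice.
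\begin{itemize}
\item[($\dagger$)] Let $B\to B'$ be a surjection of commutative rings such that $a^p+pb$ depends only on the images of $a,b\in B$ in $B'$. Then $(a,b)\mapsto a^p+pb$ induces a ring homomorphism $W_2(B')\to B$.
\end{itemize}
Indeed, this map is a ghost component of $W_2(B)$, and $W_2(B)\to W_2(B')$ is a surjective ring homomorphism.

\begin{lm}\label{star}
Let $p$ be any prime, and let $\beta$ be a biderivation of $Z_0$ with $\beta(x,y)-\beta(y,x)=\{x,y\}$. Then
\[
W_2(Z_0)\to Z_1,\qquad (z_0,z_1)\mapsto\tilde z_0^{\,p}-p\tbinom p2z_0^{p-2}\beta(z_0,z_0)+pz_1,
\]
is a ring homomorphism.
\end{lm}
\begin{proof}
On the preimage $B\subset A_1$ of $Z_0$ define a new product
\[
a*b=ab-p\,\beta(\bar a,\bar b).
\]
It is commutative by the assumption on $\beta$, and it has unit $1$. It is associative, since by the Leibniz rule both $(a*b)*c$ and $a*(b*c)$ equal
\[
abc-p\bigl(\bar a\beta(\bar b,\bar c)+\bar b\beta(\bar a,\bar c)+\bar c\beta(\bar a,\bar b)\bigr).
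\]
Induction on $l\geq 2$ gives $a^{*l}=a^l-p\binom l2\bar a^{\,l-2}\beta(\bar a,\bar a)$. So our map is $\tilde z_0^{\,*p}+p\tilde z_1$, and by Lemma \ref{basic}(1) it is well defined with values in $Z_1$. By ($\dagger$) it is a ring homomorphism to $(B,*)$. Its values are $p$-th powers modulo $p$, and $\beta$ vanishes on $p$-th powers. Hence on these values $*$ is the original product.
\end{proof}

For odd $p$, take $\beta=\frac12\{\,,\}$ to obtain (A).

To prove (B), let $a\in A_1$ lift $z$. Then $D_xa$ lifts $\{x,z\}$, so $[D_xa,a]=p\{\{x,z\},z\}$ is central. Therefore, for any prime $p$,
\begin{equation}\label{dp}
D_x(a^p)=\sum_{i=0}^{p-1}a^{p-1-i}(D_xa)a^i=pz^{p-1}\{x,z\}+p\tbinom p2z^{p-2}\{\{x,z\},z\}.
\end{equation}
For odd $p$ the last term is zero in $A_1$.

\subsection{}\label{hom}
We prove part (1). Choose a surjection $P\to Z_0$ from a polynomial ring over $\bZ$, and let $W=W(P)$. This ring has no $p$-torsion and surjects onto each $W_{m+1}(Z_0)$, so we may regard $\phi_m$ as a map on $W$.

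Recall that $F\ul z=\ul z^{\,p}$, $FVw=pw$ and $(Vw)^p=p^{p-1}V(w^p)$. Every Witt vector has the form $\ul z+Vw$, so $F$ is congruent to the $p$-th power map modulo $pW$. Put $\delta w=(Fw-w^p)/p$. Then
\begin{equation}\label{delta}
\delta\ul z=0,\qquad\delta(Vw)=w-p^{p-2}V(w^p).
\end{equation}
The map $W\to W_2(W)$, $w\mapsto(w,\delta w)$, is a ring homomorphism, because its ghost components $w$ and $Fw$ are ring homomorphisms and $W$ has no $p$-torsion.

By (A) we may assume that $m\ge2$ and that $\phi_{m-1}$ and $\phi_{m-2}$ are homomorphisms. Let $B'=\phi_{m-1}(W)\subset Z_{m-1}$, and let $B\subset A_m$ be its preimage. The elements of $B$ are central modulo $p^m$, and since $m\ge2$ they reduce to $p$-th powers in $Z_0$. By Lemma \ref{basic}(2), \emph{the ring $B$ is commutative}. So ($\dagger$) and Lemma \ref{basic}(1) give a ring homomorphism $W_2(B')\to Z_m$. The composite
\[
\psi:W\to W_2(W)\to W_2(B')\to Z_m,\qquad \psi(w)=\widetilde{\phi_{m-1}(w)}^{\,p}+p\,\phi_{m-1}(\delta w),
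\]
is then a ring homomorphism, and it remains to see that $\psi=\phi_m$.

By (\ref{delta}) we have $\psi(\ul z)=\chi_m(z)$. If $b\in A_m$ lifts $\phi_{m-2}(w)$, then $pb$ lifts $\phi_{m-1}(Vw)$ and $pb^p$ lifts $\phi_{m-1}(V(w^p))$. Hence
\[
\psi(Vw)=(pb)^p+p\,\phi_{m-1}(w)-p^{p-1}\cdot pb^p=p\,\phi_{m-1}(w).
\]
As $\psi$ is additive, $\psi(\ul z+Vw)=\chi_m(z)+p\phi_{m-1}(w)=\phi_m(\ul z+Vw)$. This proves (1).

\subsection{}\label{surj}
Surjectivity rests on the following formula.

\begin{lm}\label{der}
For $m<n$ and $x,z\in Z_0$ we have $D_x\chi_m(z)=p^mz^{p^m-1}\{x,z\}$.
\end{lm}
\begin{proof}
For $m=0$ this is the definition of the bracket, and for $m=1$ it is (B). For $m\ge2$ let $a\in A_m$ lift $\chi_{m-1}(z)$. Then $D_xa$ is central modulo $p^m$ and $\bar a=z^{p^{m-1}}$, so $D_xa$ commutes with $a$ by Lemma \ref{basic}(2). By induction,
\[
D_x(a^p)=pa^{p-1}D_xa=p\,z^{(p-1)p^{m-1}}\cdot p^{m-1}z^{p^{m-1}-1}\{x,z\}.\qedhere
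\]
\end{proof}

For a smooth $R_0$-algebra $Z$ let $Z^{(j)}$ be its base change along the $j$-th power of the Frobenius of $R_0$, and write $z'=z\otimes1\in Z^{(1)}$. We use Cartier's theorem \cite[Theorem 7.2]{k} in the following form.
\begin{itemize}
\item The relative Frobenius $Z^{(1)}\to Z$, $z\otimes a\mapsto az^p$, is injective, and its image is the kernel of $d:Z\to\Omega^1_{Z/R_0}$.
\item There is an $R_0$-linear map $C$ from the closed $1$-forms on $Z$ to $\Omega^1_{Z^{(1)}/R_0}$ with $C(dz)=0$ and $C(f^pz^{p-1}dz)=f'dz'$.
\end{itemize}
In particular, $C$ takes the closed form $z^{p^j-1}dz$ to $(z')^{p^{j-1}-1}dz'$ for $j\ge1$.

Let $A_n$ be non-degenerate. The map $\Phi_0$ is the identity. Suppose that $\Phi_m$ is surjective for some $m<n$, and let $y\in Z_{m+1}$. The image of $y$ in $Z_m$ is a finite sum
\[
\sum_\nu a_\nu\,p^{m-j_\nu}\chi_{j_\nu}(z_\nu),\qquad a_\nu\in R_m,\ z_\nu\in Z_0,\ 0\le j_\nu\le m,
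\]
and it is killed by every $D_x$. By Lemma \ref{der}, $\sum_\nu\bar a_\nu z_\nu^{p^{j_\nu}-1}\{x,z_\nu\}=0$ for all $x\in Z_0$. By non-degeneracy,
\[
\sum_\nu\bar a_\nu z_\nu^{p^{j_\nu}-1}dz_\nu=0.
\]
An application of $C$ removes the terms with $j_\nu=0$ and lowers the other $j_\nu$ by one. After $m$ applications we are left with
\[
du=0,\qquad\text{where } u=\sum_{j_\nu=m}z_\nu\otimes\bar a_\nu\in Z_0^{(m)}.
\]
So $u$ comes from $Z_0^{(m+1)}$. The iterated relative Frobenius $Z_0^{(m)}\to Z_0$ takes $u$ to $\bar y$. Hence $\bar y$ is an $R_0$-linear combination of $p^{m+1}$-th powers in $Z_0$. Subtracting from $y$ an $R_{m+1}$-linear combination of values of $\chi_{m+1}$, we may assume that $y\in Z_{m+1}\cap pA_{m+1}=pZ_m$. But $pZ_m$ lies in the image of $\Phi_{m+1}$, because $\Phi_m$ is surjective and $p\phi_m(w)=\phi_{m+1}(Vw)$. So $\Phi_{m+1}$ is surjective.

\subsection{}\label{ker}
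It remains to find the kernel. By (1) the maps $\chi_j$ are multiplicative, so $\Phi_m$ kills $J_m$. Let $M$ be the quotient of the tensor product by $J_m$. Let $M^i\subset M$ be the $R_m$-span of the elements $V^iw\otimes1$, so that $M^0=M$, $M^{m+1}=0$ and $\Phi_m(M^i)\subset p^iA_m$.

The class of $V^i\ul z\otimes a$ in $M^i/M^{i+1}$ is additive in $z$ and in $a$. Since $pz=0$, it depends only on $z$ and $\bar a$. The relations (\ref{rel}), which hold automatically for $i=0$, show that it defines a surjection $Z_0^{(m-i)}\to M^i/M^{i+1}$. The composite
\[
Z_0^{(m-i)}\twoheadrightarrow M^i/M^{i+1}\xrightarrow{\ \Phi_m\ }p^iA_m/p^{i+1}A_m\simeq A_0
\]
is the iterated relative Frobenius $z\otimes\bar a\mapsto\bar az^{p^{m-i}}$, which is injective. Thus $\Phi_m$ is injective on each $M^i/M^{i+1}$, hence on $M$. This proves (2).

For (3), write $\bar a=\bar b^{\,p^i}$ with $b\in R_m$. Then $V^i(\ul{\bar az})=\ul{\bar b}\cdot V^i\ul z$, so the element (\ref{rel}) equals $V^i\ul z\otimes(b^{p^m}-a^{p^{m-i}})$. This is zero, because $p^{m-i+1}$ divides the second factor and kills the first. Hence $J_m=0$, and Theorem \ref{odd} is proved.\qed

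\begin{rem}\label{counter}
In general $J_m\ne0$. Let $R_n=(\bZ/p^{n+1}\bZ)[t]$ and let $A_n$ be the first Weyl algebra over $R_n$, which is non-degenerate by \S\ref{appl}. Take $1\le m<n$ and $x,z\in Z_0$ with $\{x,z\}=1$. The formula
\[
\lambda(w\otimes a)=\frac{da}{dt}\,D_x\phi_m(w)
\]
defines an additive map from $W_{m+1}(Z_0)\otimes_{W_{m+1}(R_0)}R_m$ to $A_m$. Indeed, $D_x$ is $R_m$-linear, $pD_x\phi_m(w)=0$ by Lemma \ref{der}, and $d/dt$ maps the image of $W_{m+1}(R_0)$ into $pR_m$. Now $V^m(\ul{tz})\otimes1-V^m(\ul z)\otimes t$ is killed by $\Phi_m$, while $\lambda$ sends it to $-p^m\ne0$. As $n$ is arbitrary, $\Phi_m$ fails to be injective for every $m\ge1$. The example also applies to the map of Theorem \ref{two} below.

The step of \cite{sv} that fails is the identification $W_{m+1}(Z_0)\otimes R_{m+1}\simeq W_{m+1}(Z_0)\otimes R_m$ at the end of \S2.5. The first product is taken over $W_{m+2}(R_0)$, which acts through $F:W_{m+2}(R_0)\to W_{m+1}(R_0)$, and this map need not be surjective.
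\end{rem}

\section{The main theorem. Characteristic $2$}
\subsection{}
Let $p=2$ and let $A_n$ be non-degenerate. Write $t_z=\{z,-\}$, and let $\omega\in\Omega^2_{Z_0/R_0}$ be the form inverse to the bracket. Signs being irrelevant, we have $i_{t_z}\omega=dz$ and $\omega(t_x,t_y)=\{x,y\}$. Assume that $\omega=d\eta$, and fix $\eta$. The square of a derivation of $Z_0$ is again a derivation, and following \cite{bk, sv} we put
\[
z^{[2]}=t_z\bigl(\eta(t_z)\bigr)-\eta(t_z^2),\qquad \chi_1(z)=\tilde z^{\,2}+2z^{[2]}\in Z_1.
\]
Define $\chi_m$ and $\phi_m$ by (\ref{chi}) and (\ref{phi}). Explicitly,
\[
\phi_m(z_0,\dots,z_m)=\sum_{i=0}^{m-1}2^i\Bigl(\tilde z_i^{\,2}+2\widetilde{z_i^{[2]}}\Bigr)^{2^{m-i-1}}+2^m\tilde z_m .
\]

\begin{Th}\label{two}
Let $p=2$, and let $A_n$ be non-degenerate with $\omega=d\eta$. Then statements \textup{(1)--(3)} of Theorem \ref{odd} hold for these maps $\phi_m$.
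\end{Th}

\subsection{}
Clearly $\chi_1(z)\equiv z^2$ modulo $2$, and $z^{[2]}=0$ for $z\in R_0$. So, by \S\S\ref{hom}--\ref{ker}, we need only check (A) and (B). Write $\eta=\sum_lf_l\,dg_l$ and set
\[
\beta(x,y)=\sum_l\{x,f_l\}\{y,g_l\}.
\]
This is a biderivation, and $\beta(x,y)-\beta(y,x)=\omega(t_x,t_y)=\{x,y\}$. With $\theta=t_z$ we have
\[
z^{[2]}=\sum_l\bigl(\theta(f_l\,\theta g_l)-f_l\,\theta^2g_l\bigr)=\sum_l(\theta f_l)(\theta g_l)=\beta(z,z).
\]
Hence $\phi_1$ is the map of Lemma \ref{star}, which proves (A).

For (B), apply the Lie derivative along $\theta$ to the identity
\[
dz=i_\theta\omega=\sum_l\bigl((\theta f_l)\,dg_l+(\theta g_l)\,df_l\bigr).
\]
The left side gives $d\{z,z\}=0$, and the right side gives $i_{\theta^2}\omega+d(z^{[2]})$. Evaluating on $t_x$, we find $\{x,z^{[2]}\}=\theta^2(x)=\{\{x,z\},z\}$. So $D_x(2z^{[2]})$ cancels the last term of (\ref{dp}). This proves (B) and Theorem \ref{two}.\qed

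\section{Applications}\label{appl}
Let $p$ be any prime, $S_n$ a flat scheme over $\bZ/p^{n+1}\bZ$, and $f:X_n\to S_n$ a smooth morphism. Let $X_0^{(1)}$ be the Frobenius twist of $X_0$ over $S_0$. We identify the topological spaces of $X_n$, $X_0$ and $X_0^{(1)}$. Denote by $\cZ_m$ the center of the sheaf $D_{X_m/S_m}$ of PD differential operators. We take as known the description of the center modulo $p$ \cite[Theorem 2.1]{ov}: the maps $g\mapsto g^p$ on functions and $\theta\mapsto\theta^p-\theta^{[p]}$ on vector fields induce an isomorphism $S^{\cdot}T_{X_0^{(1)}/S_0}\simeq\cZ_0$.

\begin{Th}\label{diff}
There is a canonical surjection of sheaves of $f^{-1}\cO_{S_n}$-algebras
\[
W_{n+1}\bigl(S^{\cdot}T_{X_0^{(1)}/S_0}\bigr)\otimes_{W_{n+1}(f^{-1}\cO_{S_0})}f^{-1}\cO_{S_n}\to\cZ_n,
\]
whose kernel is locally spanned by the elements \textup{(\ref{rel})} with $m=n$. It is an isomorphism if the Frobenius of $\cO_{S_0}$ is surjective. In particular, \textup{(\ref{kal})} holds.
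\end{Th}
\begin{proof}
Let $U\subset X_n$ be an affine open subset that lies over an affine open $\Spec R_n\subset S_n$ and has \'etale coordinates $x_i$, with dual vector fields $\partial_i$. The algebra $A_n=\Gamma(U,D_{X_n/S_n})$ is free over $\cO(U)$, hence flat over $R_n$, and $Z_m=\Gamma(U,\cZ_m)$. The ring $Z_0$ is the ring of functions on the cotangent bundle of $U_0^{(1)}$, with canonical coordinates $x_i^p$ and $\partial_i^p$. As in \cite{kk}, Wilson's theorem gives
\[
[\partial_i^p,x_i^p]=\sum_{l=1}^p\binom pl^2l!\,x_i^{p-l}\partial_i^{p-l}\equiv p!\equiv-p\pmod{p^2},
\]
and all other pairs of these coordinates commute. So $A_n$ is non-degenerate, and up to sign $\omega$ is the differential of the canonical $1$-form on the cotangent bundle. For $p=2$ we take this $1$-form as $\eta$. Theorems \ref{odd} and \ref{two} now apply. The maps $\Phi_n$ do not depend on the coordinates and commute with restriction, so they define the required map of sheaves. Finally, over a perfect field $X_0^{(1)}\simeq X_0$ as schemes, and (\ref{kal}) follows from the comment after Theorem \ref{odd}.
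\end{proof}

\begin{thebibliography}{BS}

\bibitem[B]{b} R.~Baer, \emph{Groups with abelian central quotient group}, Trans. Amer. Math. Soc. \textbf{44} (1938).

\bibitem[BK]{bk} R.~Bezrukavnikov, D.~Kaledin, \emph{Fedosov quantization in positive characteristic}, J. Amer. Math. Soc. \textbf{21} (2008).

\bibitem[BS]{bs} B.~Bhatt, P.~Scholze, \emph{Prisms and prismatic cohomology}, Ann. of Math. \textbf{196} (2022).

\bibitem[J]{j} A.~Joyal, \emph{$\delta$-anneaux et vecteurs de Witt}, C. R. Math. Rep. Acad. Sci. Canada \textbf{7} (1985).

\bibitem[K]{k} N.~Katz, \emph{Nilpotent connections and the monodromy theorem: applications of a result of Turrittin}, Publ. Math. IH\'ES \textbf{39} (1970).

\bibitem[KK]{kk} A.~Belov-Kanel, M.~Kontsevich, \emph{Automorphisms of the Weyl algebra}, arXiv:math/0512169.

\bibitem[OV]{ov} A.~Ogus, V.~Vologodsky, \emph{Nonabelian Hodge theory in characteristic $p$}, Publ. Math. IH\'ES \textbf{106} (2007).

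\bibitem[SV]{sv} A.~Stewart, V.~Vologodsky, \emph{On the center of the ring of differential operators on a smooth variety over $\bZ/p^n\bZ$}, arXiv:1104.2858.

\bibitem[T]{t} A.~Tikaradze, \emph{Hochschild cohomology of deformation quantizations over $\bZ/p^n\bZ$}, arXiv:1412.1147.

\bibitem[W]{w} F.~Wagner, \emph{$q$-Witt vectors and $q$-Hodge complexes}, arXiv:2410.23078.

\end{thebibliography}

\end{document}
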